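\documentclass[10pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[textwidth=15cm,textheight=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\setkomafont{disposition}{\normalfont\scshape}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introtheorem}{Theorem~\ref{thmmain}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\coev}{\operatorname{coev}}
\newcommand{\ot}{\otimes}

\begin{document}

\begin{center}
\textbf{\large The ribbon dualizing object of a Drinfeld center\\[0.5ex] from the universal property of an end}
\end{center}
\begin{center}
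Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
M\"uller and Woike proved that the distinguished invertible object $\alpha$ of a pivotal finite tensor category $\C$ makes the Drinfeld center $Z(\C)$ a ribbon Grothendieck-Verdier category, and that this is the only such structure on the canonical balanced braided category $Z(\C)$. We give a short proof of both assertions. The ribbon identity follows by specializing, in two ways, the equation that defines the Radford isomorphism on the structure maps of the end $\alpha$. Uniqueness follows from one natural transformation built from dual bases. The argument needs neither pivotal Grothendieck-Verdier structures nor cyclic operads, and it does not use the Radford isomorphism, the unimodularity or the factorizability of $Z(\C)$.
\end{abstract}

\tableofcontents

\section{Introduction and summary}

\emph{Finite tensor categories} \cite{EO,EGNO} are the usual algebraic input for quantum topology beyond the semisimple case. We work over an algebraically closed field $k$. A finite tensor category $\C$ is a rigid monoidal $k$-linear category with bilinear product and simple unit $I$, whose underlying category is equivalent to the finite-dimensional modules over a finite-dimensional algebra. It is \emph{pivotal} if it carries a monoidal isomorphism $\omega:\id_\C\to-^{\vee\vee}$. Our conventions for duals are those of \cite[Section~2.10]{EGNO}.

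The \emph{Drinfeld center} $Z(\C)$ consists of objects $X\in\C$ with a half braiding $c_{X,-}:X\ot-\to-\ot X$. It is a braided finite tensor category. A pivotal structure on $\C$ provides it with a \emph{canonical balancing}, a natural automorphism $\theta$ of the identity functor with $\theta_I=\id_I$ and
\begin{equation}\label{eqbal}
\theta_{X\ot Y}=c_{Y,X}\circ c_{X,Y}\circ(\theta_X\ot\theta_Y)\ .
\end{equation}
The ribbon identity $\theta_{X^\vee}=\theta_X^\vee$ holds for spherical $\C$, by M\"uger \cite{Mu} in the semisimple case and by Shimizu \cite{ShiRibbon} in general. It fails for other pivotal categories, which leads to the following question:
\begin{itemize}
\item[(Q)] \emph{With which duality on $Z(\C)$ is the canonical balancing compatible?}
\end{itemize}

M\"uller and Woike \cite{MW} answered (Q) in the language of Boyarchenko and Drinfeld \cite{BD}. As in \cite{MW}, we call an object $K$ of a monoidal category $\mathcal B$ \emph{dualizing} if there are an anti-equivalence $D$ of $\mathcal B$ and natural isomorphisms $\mathcal B(K,X\ot Y)\cong\mathcal B(DX,Y)$. If $\mathcal B$ is balanced braided and $\theta_{DX}=D\theta_X$ for all $X$, we call $K$ a \emph{ribbon dualizing object}. A \emph{ribbon Grothendieck-Verdier structure} on $\mathcal B$ is the choice of such an object. The answer involves the \emph{distinguished invertible object} $\alpha\in\C$ and the \emph{Radford isomorphism} $\alpha\ot X\cong X^{\vee\vee\vee\vee}\ot\alpha$ of Etingof, Nikshych and Ostrik \cite{ENO}. Composed with the inverse square of $\omega$, the latter is a half braiding for $\alpha$.

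\begin{introtheorem}[{M\"uller-Woike \cite[Theorem~2.11]{MW}}]
For a pivotal finite tensor category $\C$, give $Z(\C)$ its canonical balancing and give $\alpha$ the half braiding coming from the Radford isomorphism and the pivotal structure. Then $\alpha$ is a ribbon dualizing object of $Z(\C)$, and every ribbon dualizing object is isomorphic to it. Thus $Z(\C)$ has exactly one ribbon Grothendieck-Verdier structure up to equivalence.
\end{introtheorem}

The purpose of this article is to give a simpler proof. It compares with the original one as follows:
\begin{enumerate}[label=(\roman*)]
\item For existence, \cite{MW} constructs a pivotal structure for the duality $D$, extracts a balancing from it, verifies a criterion of Boyarchenko and Drinfeld involving $D^4$, and finally identifies that balancing with the canonical one. The verification imports the unimodularity of $Z(\C)$, the formula for the Radford isomorphism of a braided category \cite[Theorem~8.10.7]{EGNO}, and Shimizu's comparison of the Radford isomorphisms of $\C$ and $Z(\C)$ \cite[Theorem~5.8]{ShiRibbon}.

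We use none of these steps. By \eqref{eqbal}, it is enough to know the balancing of $\alpha$ and its double braiding with other objects. Both can be read off from the single equation \eqref{eqrad} that characterizes the Radford isomorphism of $\C$. This is done in Lemmas~\ref{lemtwist} and~\ref{lemdouble}.

\item For uniqueness, \cite{MW} establishes a fiber sequence of 2-groupoids of cyclic framed $E_2$-algebras. It then invokes the non-degeneracy of $Z(\C)$, which rests on \cite[Proposition~4.4]{ENO} and \cite{ShiNondeg}. We keep only the elementary observation from that proof that two ribbon dualizing objects differ by a transparent invertible object. Lemma~\ref{lemtransparent} shows directly that such an object is trivial. The seven-term exact sequence of \cite{MW} is a separate result, which we neither use nor reprove.
\end{enumerate}

Apart from standard facts on finite tensor categories and their centers, our only input is the description of $\alpha$ and the Radford isomorphism by the Nakayama functor. It is due to Fuchs, Schaumann and Schweigert \cite{FSS}, and it is the starting point of \cite{MW} as well. We state it as Proposition~\ref{proprad}. It refers neither to the balancing nor to the other objects of $Z(\C)$.

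Several ideas below have precedents. The formula in Lemma~\ref{lemdouble} is, in other notation, what \cite{MW} obtains from the results quoted in (i); our contribution is its direct derivation. Shibata and Shimizu have used the Nakayama functor to study the Radford isomorphism of braided categories \cite{SSFrob}. Equation \eqref{eqrad} is a relative of the partial trace properties of modified traces, whose link with the Nakayama functor was found in \cite{SSTrace,SW}. The dual bases in Lemma~\ref{lemtransparent} are modeled on the copairing in \cite{CGPV}. A string-net description of the structure in Theorem~\ref{thmmain} is given in \cite[Theorem~7.2]{MSWY}, where it is compared with the one from \cite{MW}. The recent papers \cite{RW,BCG} quote the ribbon property from \cite{ShiRibbon} or \cite{MW}, and we know of no shorter proof in the literature.

\section{The balancing and the double braiding of the distinguished invertible object}

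Let $\C$ be a pivotal finite tensor category. The theorem is invariant under pivotal equivalences, so by \cite[Theorem~2.2]{NS} we may take $\C$ to be strictly pivotal. In particular, $X^{\vee\vee}=X$ and $\omega=\id$. Each object then has the two evaluations $\ev_X:X^\vee\ot X\to I$ and $\ev_{X^\vee}:X\ot X^\vee\to I$. Writing objects for their identity morphisms, we have for $f:X\to Y$
\begin{equation}\label{eqdual}
\ev_Y\circ(Y^\vee\ot f)=\ev_X\circ(f^\vee\ot X)\ ,\qquad
\ev_{Y^\vee}\circ(f\ot Y^\vee)=\ev_{X^\vee}\circ(X\ot f^\vee)\ .
\end{equation}

For $X\in Z(\C)$ and $V\in\C$, the half braiding $c_{X,V}$ is natural in $V$ for \emph{all} morphisms of $\C$, and in $X$ for morphisms of $Z(\C)$. Both evaluations of $X$ are morphisms of $Z(\C)$. The canonical balancing is the curl
$\theta_X=(X\ot\ev_{X^\vee})\circ(c_{X,X}\ot X^\vee)\circ(X\ot\coev_X)$.
Since $c_{X,X^\vee}^{-1}$ is the mate of $c_{X,X}$, this says $\ev_{X^\vee}\circ c_{X,X^\vee}^{-1}=\ev_X\circ(X^\vee\ot\theta_X)$. We will use it in the equivalent form
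\begin{equation}\label{eqtheta}
\ev_X\circ c_{X,X^\vee}\circ(\theta_X\ot X^\vee)=\ev_{X^\vee}\ .
\end{equation}

Next we recall the Radford isomorphism. The left exact Nakayama functor of $\C$ is the end $\mathsf N(X)=\int_{V\in\C}\C(V,X)\ot V$, and $\alpha=\mathsf N(I)$. A morphism $W\to\C(V,X)\ot V$ is the same as a linear map $\C(V,X)^*\to\C(W,V)$. Hence $\mathsf N(X)$ is the universal object $W$ with a natural transformation $\C(-,X)^*\to\C(W,-)$.

For $X=I$, this assigns to each $\mu\in\C(U,I)^*$ a morphism $j(\mu):\alpha\to U$. Naturality means
\begin{equation}\label{eqnat}
b\circ j(\mu)=j\big(\mu(-\circ b)\big)\qquad\text{for all } b:U\to U' \text{ in } \C\ .
\end{equation}
By universality, the $j(\mu)$ are \emph{jointly monic}: two morphisms into $\alpha$ agree if their composites with every $j(\mu)$ do.

For general $X$, a morphism $g:V\to X$ can be bent to either side:
\[
g^l:=\ev_X\circ(X^\vee\ot g)\in\C(X^\vee\ot V,I)\ ,\qquad
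g^r:=\ev_{X^\vee}\circ(g\ot X^\vee)\in\C(V\ot X^\vee,I)\ .
\]
Both operations are bijections. So each $\lambda\in\C(V,X)^*$ determines functionals $\lambda^l$ and $\lambda^r$ by $\lambda^l(g^l)=\lambda(g)=\lambda^r(g^r)$. We apply $j$ and bend back:
\begin{align*}
L(\lambda)&:=(\ev_{X^\vee}\ot V)\circ\big(X\ot j(\lambda^l)\big)\ :\ X\ot\alpha\to V\ ,\\
R(\lambda)&:=(V\ot\ev_X)\circ\big(j(\lambda^r)\ot X\big)\ :\ \alpha\ot X\to V\ .
\end{align*}
By duality, natural transformations $\C(-,X)^*\to\C(W,-)$ correspond to natural transformations $\C(-,I)^*\to\C(X^\vee\ot W,-)$, hence to morphisms $W\to X\ot\alpha$. Thus $L$ is universal, and in particular the $L(\lambda)$ are jointly monic. The same holds for $R$.

The resulting isomorphisms $X\ot\alpha\cong\mathsf N(X)\cong\alpha\ot X$ are those of \cite[Theorems~3.18 and~4.4]{FSS}, written on the structure maps of the ends. Their composite is the Radford isomorphism of \cite{ENO}; this identification is carried out in \cite[Section~4 and Appendix~A]{ShiRibbon}. Since $\omega=\id$, the known facts take the following form:

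\begin{proposition}[{\cite{ENO,FSS,ShiRibbon}}]\label{proprad}
The object $\alpha$ is invertible. The Radford isomorphism is a half braiding for $\alpha$, and its component at $X\in\C$ is the unique morphism $c_{\alpha,X}:\alpha\ot X\to X\ot\alpha$ with
\begin{equation}\label{eqrad}
L(\lambda)\circ c_{\alpha,X}=R(\lambda)\qquad\text{for all } V\in\C \text{ and } \lambda\in\C(V,X)^*\ .
\end{equation}
\end{proposition}

From now on, $\alpha$ is an object of $Z(\C)$ with this half braiding. There are two situations in which $\lambda^l$ and $\lambda^r$ are easy to compare: when $V=I$, and when $X$ has a half braiding. Each gives one lemma.

\begin{lemma}\label{lemtwist}
The balancing of $\alpha$ is trivial: $\theta_\alpha=\id_\alpha$.
\end{lemma}

\begin{proof}
Let $\mu\in\C(U,I)^*$ and $f:=j(\mu):\alpha\to U$. Take $X=U^\vee$ and $V=I$. For $g:I\to X$ we have $g^l=g^\vee=g^r$ by \eqref{eqdual}, so there is a $\lambda$ with $\lambda^l=\lambda^r=\mu$. For this $\lambda$, equation \eqref{eqrad} reads $\ev_U\circ(U^\vee\ot f)\circ c_{\alpha,U^\vee}=\ev_{U^\vee}\circ(f\ot U^\vee)$. Therefore
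\begin{align*}
\ev_{U^\vee}\circ\big((f\circ\theta_\alpha)\ot U^\vee\big)
&=\ev_U\circ(U^\vee\ot f)\circ c_{\alpha,U^\vee}\circ(\theta_\alpha\ot U^\vee)\\
&=\ev_\alpha\circ c_{\alpha,\alpha^\vee}\circ(\theta_\alpha\ot f^\vee)&&\text{by \eqref{eqdual} and naturality of } c_{\alpha,-}\\
&=\ev_{U^\vee}\circ(f\ot U^\vee)&&\text{by \eqref{eqtheta} and \eqref{eqdual}.}
\end{align*}
Hence $f\circ\theta_\alpha=f$. The morphisms $f=j(\mu)$ are jointly monic, so $\theta_\alpha=\id_\alpha$.
\end{proof}

\begin{lemma}\label{lemdouble}
For every $X\in Z(\C)$,
\[
c_{\alpha,X}\circ c_{X,\alpha}\circ(\theta_X\ot\alpha)=(\theta_{X^\vee})^\vee\ot\alpha\ .
\]
\end{lemma}

\begin{proof}
Fix $V\in\C$ and $\lambda\in\C(V,X)^*$, and set $b:=c_{X^\vee,V}\circ(\theta_{X^\vee}\ot V)$. For $g:V\to X$, naturality of $c_{X^\vee,-}$ and \eqref{eqtheta} for $X^\vee$ give
\[
g^r\circ b=\ev_{X^\vee}\circ c_{X^\vee,X}\circ(\theta_{X^\vee}\ot g)=\ev_X\circ(X^\vee\ot g)=g^l\ .
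\]
Thus $\lambda^r=\lambda^l(-\circ b)$, and \eqref{eqnat} yields
\[
j(\lambda^r)=b\circ j(\lambda^l)=c_{X^\vee,V}\circ f\ ,\qquad\text{where}\quad
f:=(\theta_{X^\vee}\ot V)\circ j(\lambda^l)\ :\ \alpha\to X^\vee\ot V\ .
\]
We insert this into $R(\lambda)$:
\begin{align*}
&L(\lambda)\circ c_{\alpha,X}\circ c_{X,\alpha}\circ(\theta_X\ot\alpha)\\
&\quad=(V\ot\ev_X)\circ(c_{X^\vee,V}\ot X)\circ(f\ot X)\circ c_{X,\alpha}\circ(\theta_X\ot\alpha)&&\text{by \eqref{eqrad}}\\
&\quad=(V\ot\ev_X)\circ(c_{X^\vee,V}\ot X)\circ c_{X,X^\vee\ot V}\circ(\theta_X\ot f)&&\text{by naturality of } c_{X,-}\\
&\quad=(V\ot\ev_X)\circ c_{X^\vee\ot X,V}\circ(c_{X,X^\vee}\ot V)\circ(\theta_X\ot f)&&\text{by the hexagon identities}\\
&\quad=(\ev_X\ot V)\circ(c_{X,X^\vee}\ot V)\circ(\theta_X\ot f)&&\text{as $\ev_X$ lies in $Z(\C)$}\\
&\quad=(\ev_{X^\vee}\ot V)\circ(X\ot f)&&\text{by \eqref{eqtheta}}\\
&\quad=L(\lambda)\circ\big((\theta_{X^\vee})^\vee\ot\alpha\big)&&\text{by \eqref{eqdual}.}
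\end{align*}
The claim follows because the $L(\lambda)$ are jointly monic.
\end{proof}

These two lemmas are all that the existence part requires.

\begin{theorem}\label{thmmain}
For a pivotal finite tensor category $\C$, give $Z(\C)$ its canonical balancing and give $\alpha$ the half braiding coming from the Radford isomorphism and the pivotal structure. Then $\alpha$ is a ribbon dualizing object of $Z(\C)$, and every ribbon dualizing object is isomorphic to it. Thus $Z(\C)$ has exactly one ribbon Grothendieck-Verdier structure up to equivalence.
\end{theorem}

\begin{proof}[Proof of existence]
For any $K\in Z(\C)$, rigidity gives natural isomorphisms
\begin{equation}\label{eqgv}
Z(\C)(K,X\ot Y)\cong Z(\C)(X^\vee\ot K,Y)\ .
\end{equation}
So $K$ is dualizing if and only if $-\ot K$ is an equivalence, that is, if and only if $K$ is invertible. Its duality functor is then $-^\vee\ot K$. In particular, $\alpha$ is dualizing with $D=-^\vee\ot\alpha$. By \eqref{eqbal}, Lemma~\ref{lemtwist}, and Lemma~\ref{lemdouble} for $X^\vee$,
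\[
\theta_{DX}=c_{\alpha,X^\vee}\circ c_{X^\vee,\alpha}\circ(\theta_{X^\vee}\ot\theta_\alpha)=\theta_X^\vee\ot\alpha=D\theta_X\ .
\]
Uniqueness is proved in Section~\ref{secunique}.
\end{proof}

\begin{example}
We check the conventions on vector spaces graded by a finite abelian group $G$, with the pivotal structure given by a character $d:G\to k^\times$. Here $\alpha=I$ in $\C$. For the line $V=X=k_h$ of degree $h$ and the functional with $\lambda(\id)=1$, one finds $L(\lambda)=d(h)$ and $R(\lambda)=d(h)^{-1}$. So $c_{\alpha,X}=d(h)^{-2}$ is the inverse square of the pivotal structure, as it should be. If the half braiding of $X$ is given by a character $\chi$, then $\theta_X=d(h)\chi(h)$ and $\theta_{X^\vee}=d(h)^{-1}\chi(h)$, in agreement with Lemma~\ref{lemdouble}.
\end{example}

Sphericality in the sense of \cite[Definition~3.5.2]{DSPS} says precisely that $\alpha\cong I$ in $Z(\C)$. The usual ribbon identity says that $I$ is a ribbon dualizing object. The theorem therefore recovers the following criterion from \cite{ShiRibbon,MW}:

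\begin{corollary}
The canonical balancing of $Z(\C)$ satisfies $\theta_{X^\vee}=\theta_X^\vee$ for all $X$ if and only if $\C$ is spherical.
\end{corollary}

\section{Uniqueness of the ribbon dualizing object}\label{secunique}

An object $T\in Z(\C)$ is \emph{transparent} if $c_{Y,T}\circ c_{T,Y}=\id$ for all $Y\in Z(\C)$. The next lemma is a known consequence of the factorizability of $Z(\C)$ \cite[Proposition~4.4]{ENO}, but it has a short proof of its own.

We test transparency on the standard objects $A=\int_{X\in\C}X\ot V\ot X^\vee$ for $V\in\C$; see \cite{DS,BV} for the dual construction. Explicitly, $A$ represents the left exact functor $W\mapsto\operatorname{Nat}(W\ot-,-\ot V)$. So there is a natural transformation $p_X:A\ot X\to X\ot V$ such that every natural transformation $\eta_X:W\ot X\to X\ot V$ has the form $\eta_X=p_X\circ(w\ot X)$ for a unique $w:W\to A$. By this universal property and duality, the equation
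\begin{equation}\label{eqA}
p_{U\ot X}=(U\ot p_X)\circ(c_{A,U}\ot X)\qquad\text{for } U,X\in\C
\end{equation}
defines a half braiding for $A$.

\begin{lemma}\label{lemtransparent}
Every transparent invertible object $T\in Z(\C)$ is isomorphic to the unit of $Z(\C)$.
\end{lemma}

\begin{proof}
Let $V\in\C$. Transparency and \eqref{eqA} with $U=T$ and $X=I$ give $p_T\circ c_{T,A}=T\ot p_I$. Precomposing with $T\ot w$ and using naturality of $c_{T,-}$, we obtain
\begin{equation}\label{eqeta}
\eta_T\circ c_{T,W}=T\ot\eta_I\qquad\text{for every natural transformation } \eta_X:W\ot X\to X\ot V\ .
\end{equation}

We now choose $\eta$. Let $P$ be the projective cover of $I$. The functor $X\mapsto\C(P,X)^*$ is exact, hence representable. By rigidity, there is thus an object $E$ with natural isomorphisms $\C(P,X)^*\cong\C(E\ot X,I)$. Put $W:=P\ot V\ot E$ and
\[
\eta_X:=\sum_i f_i\ot V\ot g_i\ :\ P\ot V\ot E\ot X\to X\ot V\ ,
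\]
where $(f_i)$ is a basis of $\C(P,X)$ and $(g_i)$ is the dual basis of $\C(E\ot X,I)$. This is natural in $X$, because for $a:X\to X'$ the map $g\mapsto g\circ(E\ot a)$ is the transpose of $f\mapsto a\circ f$. For $X=I$ the sum has a single term $f_1\ot V\ot g_1$, in which $f_1$ and $g_1$ are non-zero morphisms to the simple object $I$. Since $\ot$ is exact, $\eta_I:W\to V$ is an epimorphism.

First take $V=I$. Then \eqref{eqeta} shows $\eta_T\neq0$, so $\C(P,T)\neq0$. The invertible object $T$ is simple in $\C$, so $T\cong I$ in $\C$. We may therefore assume that the underlying object of $T$ is $I$, and $c_{T,-}$ becomes a natural automorphism of $\id_\C$.

Now let $V$ be arbitrary. Naturality and \eqref{eqeta} give $c_{T,V}\circ\eta_I=\eta_I\circ c_{T,W}=\eta_I$. As $\eta_I$ is an epimorphism, $c_{T,V}=\id_V$. So the half braiding of $T$ is trivial as well.
\end{proof}

The remaining step is the computation with balancings from the proof of \cite[Theorem~4.2]{MW}, which we repeat.

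\begin{proof}[Proof of uniqueness in Theorem~\ref{thmmain}]
Let $K$ be a ribbon dualizing object. By the discussion of \eqref{eqgv}, $K$ is invertible, so $K\cong\alpha\ot T$ for an invertible $T\in Z(\C)$. Its duality functor is then isomorphic to $X\mapsto DX\ot T$, where $D=-^\vee\ot\alpha$. The ribbon identities for $K$ and for $\alpha$ give
\[
\theta_{DX\ot T}=D\theta_X\ot T=\theta_{DX}\ot T\ .
\]
Since $D$ is essentially surjective, $\theta_{Y\ot T}=\theta_Y\ot T$ for all $Y\in Z(\C)$. Taking $Y=I$ gives $\theta_T=\id_T$, and then \eqref{eqbal} shows that $T$ is transparent. By Lemma~\ref{lemtransparent}, $K\cong\alpha$ in $Z(\C)$.

Such an isomorphism identifies $Z(\C)(K,X\ot Y)$ with $Z(\C)(\alpha,X\ot Y)$ by precomposition. This commutes with everything that acts on $X\ot Y$, in particular with the braiding and the balancing, and it identifies the two duality functors. It therefore makes the identity functor of $Z(\C)$ an equivalence between the two ribbon Grothendieck-Verdier structures.
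\end{proof}

\small
\begin{thebibliography}{MSWY23}

\bibitem[BCG26]{BCG} N.~Bridges, S.~Cui, N.~Geer. Chromatic spherical and renormalized Reshetikhin-Turaev invariants for Drinfeld centers. arXiv:2611.06708.

\bibitem[BD13]{BD} M.~Boyarchenko, V.~Drinfeld. A duality formalism in the spirit of Grothendieck and Verdier. \emph{Quantum Topol.} 4 (2013), 447--489.

\bibitem[BV12]{BV} A.~Brugui\`eres, A.~Virelizier. Quantum double of Hopf monads and categorical centers. \emph{Trans. Amer. Math. Soc.} 364 (2012), 1225--1279.

\bibitem[CGPV23]{CGPV} F.~Costantino, N.~Geer, B.~Patureau-Mirand, A.~Virelizier. Non compact (2+1)-TQFTs from non-semisimple spherical categories. arXiv:2302.04509.

\bibitem[DS07]{DS} B.~Day, R.~Street. Centres of monoidal categories of functors. \emph{Contemp. Math.} 431 (2007), 187--202.

\bibitem[DSPS20]{DSPS} C.~L.~Douglas, C.~Schommer-Pries, N.~Snyder. Dualizable tensor categories. \emph{Mem. Amer. Math. Soc.} 268 (2020), no.~1308.

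\bibitem[EGNO15]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych, V.~Ostrik. \emph{Tensor categories.} Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

\bibitem[ENO04]{ENO} P.~Etingof, D.~Nikshych, V.~Ostrik. An analogue of Radford's $S^4$ formula for finite tensor categories. \emph{Int. Math. Res. Not.} 2004, no.~54, 2915--2933.

\bibitem[EO04]{EO} P.~Etingof, V.~Ostrik. Finite tensor categories. \emph{Mosc. Math. J.} 4 (2004), 627--654.

\bibitem[FSS20]{FSS} J.~Fuchs, G.~Schaumann, C.~Schweigert. Eilenberg-Watts calculus for finite categories and a bimodule Radford $S^4$ theorem. \emph{Trans. Amer. Math. Soc.} 373 (2020), 1--40.

\bibitem[MSWY23]{MSWY} L.~M\"uller, C.~Schweigert, L.~Woike, Y.~Yang. The Lyubashenko modular functor for Drinfeld centers via non-semisimple string-nets. arXiv:2312.14010.

\bibitem[M\"ug03]{Mu} M.~M\"uger. From subfactors to categories and topology II: The quantum double of tensor categories and subfactors. \emph{J. Pure Appl. Algebra} 180 (2003), 159--219.

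\bibitem[MW22]{MW} L.~M\"uller, L.~Woike. The distinguished invertible object as ribbon dualizing object in the Drinfeld center. arXiv:2212.07910.

\bibitem[NS07]{NS} S.-H.~Ng, P.~Schauenburg. Higher Frobenius-Schur indicators for pivotal categories. \emph{Contemp. Math.} 441 (2007), 63--90.

\bibitem[RW26]{RW} I.~Runkel, Y.~Wang. Non-semisimple open-closed 3d TFT. arXiv:2608.08057.

\bibitem[Shi19]{ShiNondeg} K.~Shimizu. Non-degeneracy conditions for braided finite tensor categories. \emph{Adv. Math.} 355 (2019), 106778.

\bibitem[Shi23]{ShiRibbon} K.~Shimizu. Ribbon structures of the Drinfeld center of a finite tensor category. \emph{Kodai Math. J.} 46 (2023), 75--114.

\bibitem[SS21]{SSFrob} T.~Shibata, K.~Shimizu. Nakayama functors for coalgebras and their applications to Frobenius tensor categories. arXiv:2110.08739.

\bibitem[SS23]{SSTrace} T.~Shibata, K.~Shimizu. Modified traces and the Nakayama functor. \emph{Algebr. Represent. Theory} 26 (2023), 513--551.

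\bibitem[SW23]{SW} C.~Schweigert, L.~Woike. The trace field theory of a finite tensor category. \emph{Algebr. Represent. Theory} 26 (2023), 1931--1949.

\end{thebibliography}

\end{document}
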